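\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{A Dichotomy for Minimum-Norm Constraint Satisfaction\\ with Optimal Offline and Online Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patton, Russo, and Singla asked which combinatorial problems keep good algorithms when the sum of costs is replaced by a general norm. We answer this for constraint satisfaction problems over any finite language in which variables can be fixed. The answer is a single computable parameter $\gamma\in\{1,2,\dots\}\cup\{\infty\}$ of the language. If $\gamma$ is finite and feasibility can be decided efficiently, there is a $(\gamma+\varepsilon)$-approximation for every monotone norm and a $\gamma$-competitive online algorithm for every submodular norm. Beating $\gamma$ takes exponentially many queries to the norm. If $\gamma$ is infinite, the language can simulate minimum $s$-$t$ cut. The best ratio with polynomially many queries is then $\widetilde\Theta(\sqrt n)$, even for submodular norms, and under the Small Set Expansion Hypothesis one fixed symmetric norm already rules out every constant factor. Under that hypothesis, a problem in this class therefore has a constant-factor approximation for all symmetric norms if and only if it has one for all monotone norms. We also determine the best ratio in the query model for problems with an arbitrary finite set of cost vectors.
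\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The classical theory of approximation algorithms mostly minimizes a sum of costs or a maximum of costs. Both are norms of the cost vector, and it is now known that several problems tolerate far more general norms. For example, load balancing and $k$-clustering have constant-factor approximations for every symmetric norm \cite{CS19}.

Patton, Russo, and Singla \cite{PRS23} introduced submodular norms and used them for online facility location and stochastic probing. They framed the area by asking which norms, and which problems, admit good algorithms. Later work has made much progress on the first half of this question, by fixing a problem and enlarging the class of norms \cite{KMS24,LLZ25,KMPS26}. The second half has been studied one problem at a time, and the outcomes do not follow those for sums. Vertex cover keeps its ratio of $2$ for submodular costs \cite{GKTW09,IN09}. Minimum $s$-$t$ cut is easier than vertex cover for sums, yet it is polynomially hard for submodular costs \cite{JB17}, and its natural relaxation has a large gap for symmetric norms \cite{CLRZ25}. This suggests the following question.

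\begin{quote}
\emph{Can one tell from the constraints of a problem whether it can be approximated for general norms, and with what ratio?}
\end{quote}

We show that one can, for constraint satisfaction problems (CSPs) over a finite language. The two examples above turn out to be the only two behaviors. Every such problem is either a hitting set problem with sets of bounded size, or it contains $s$-$t$ cut. The same boundary governs monotone, submodular, and symmetric norms, and for submodular norms it governs online algorithms too.

\subsection{Norms and Constraint Languages}

A norm on $\R^n_+$ is \emph{monotone} if $0\le x\le y$ implies $\|x\|\le\|y\|$. A monotone norm is \emph{symmetric} if it is invariant under permuting coordinates. It is \emph{submodular} \cite{PRS23} if $\|x\vee y\|+\|x\wedge y\|\le\|x\|+\|y\|$, where $\vee$ and $\wedge$ act coordinatewise. An example is the \emph{matroid rank norm} of a loopless matroid, which maps $x$ to the largest $x$-weight of an independent set.

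A \emph{query} at $x\ge0$ returns $\|x\|$ and a subgradient, that is, a vector $a\ge 0$ with $\ip ax=\|x\|$ and $\ip ay\le\|y\|$ for all $y\ge0$. Running times assume that weights and answers have polynomial bit length.

\begin{definition}[Language]
A \emph{language} $\Gamma$ consists of a finite domain $D$ with $|D|\ge2$, a nonempty set $C\subseteq D$ of \emph{costly} values, and finitely many relations on $D$. The relations include $\{d\}$ for every $d\in D$, so variables can be fixed.
\end{definition}

An \emph{instance} has a set $V$ of variables and a list of constraints, each requiring a tuple of variables to lie in a relation of $\Gamma$. A \emph{solution} is a map $\sigma:V\to D$ that satisfies all constraints. The \emph{labels} are the $n=|V||C|$ pairs in $V\times C$, and $\sigma$ \emph{uses} the labels in $S(\sigma):=\{(v,c)\in V\times C:\sigma(v)=c\}$.

\begin{definition}[Minimum-Norm CSP]
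We are given a satisfiable instance, weights $w\in\R_+^{V\times C}$, and a monotone norm on $\R_+^{V\times C}$. The cost of a set $S$ of labels is $\|w_S\|$, where $w_S$ equals $w$ on $S$ and is zero elsewhere. The goal is to find a solution $\sigma$ for which $S(\sigma)$ has minimum cost.
\end{definition}

In the \emph{online} version, variables and constraints arrive over time and the algorithm buys labels irrevocably. At all times the current instance must have a solution that uses only bought labels. The cost of the bought set is compared with the optimum of the final instance. An online algorithm is also an offline algorithm with the same ratio.

We call $\Gamma$ \emph{tractable} if one can find in polynomial time a solution that avoids a given set of labels, or report that none exists. This is an ordinary CSP, so its complexity is known \cite{Bul17,Zhu20}. Tractability is necessary for any finite ratio in polynomial time, since we can give weight $1$ to the labels to be avoided and weight $0$ to the others.

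\paragraph*{The Parameter $\gamma$} An operation $f:D^k\to D$ is a \emph{polymorphism} of $\Gamma$ if applying it coordinatewise to any $k$ tuples of a relation gives a tuple of that relation. Applying it coordinatewise to $k$ solutions therefore gives a solution.

\begin{definition}[Repeating Polymorphism]
An operation $f:D^k\to D$ is \emph{repeating} if, whenever $f(z)\in C$, the value $f(z)$ occurs at least twice in $z$. Let $\gamma=\gamma(\Gamma)$ be the least integer such that $\Gamma$ has a repeating polymorphism of arity $\gamma+1$, and let $\gamma=\infty$ if there is none.
\end{definition}

Here are some examples. The lower bounds on $\gamma$ follow from Lemma~\ref{lem:gamma}.
\begin{enumerate}[noitemsep,topsep=2pt]
\item Hitting set with sets of size $k$ has $D=\{0,1\}$ and $C=\{1\}$. The operation ``at least two of the $k+1$ arguments are $1$'' gives $\gamma=k$.
\item 2-SAT with $C=D$ has $\gamma=2$, by the majority operation.
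\item Bijection constraints on $q$ values with $C=D$ have $\gamma=q$, by the operation that returns the first repeated argument among $q+1$.
\item The relation $|x-y|\le1$ on $C=D=\{0,1,2\}$ has $\gamma=\infty$, because a path from $0$ to $2$ must take the value $1$ somewhere. This language has a majority polymorphism (the median), and sums can be minimized over it exactly.
\end{enumerate}

\subsection{Results}

\paragraph*{The Dichotomy} A \emph{blocker} of an instance is a set of labels that meets $S(\sigma)$ for every solution $\sigma$. Our main structural result says that large minimal blockers arise for only one reason. The formal meaning of ``simulates cuts'' is given in Definition~\ref{def:cuts}.

\begin{theorem}\label{thm:dich}
Every language $\Gamma$ satisfies exactly one of the following.
\begin{enumerate}[noitemsep,topsep=2pt]
\item $\gamma<\infty$, and every minimal blocker of every instance has at most $\gamma$ labels.
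\item $\gamma=\infty$, and $\Gamma$ simulates cuts with a gadget of constant size.
\end{enumerate}
Moreover, $\gamma$ can be computed from $\Gamma$.
\end{theorem}

\paragraph*{Optimal Ratios} In the first case, $\gamma$ is the exact threshold in three settings: offline monotone norms, offline submodular norms, and online submodular norms.

\begin{theorem}\label{thm:finite}
Let $\gamma<\infty$ and $\varepsilon>0$.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item If $\Gamma$ is tractable, there are deterministic polynomial-time algorithms with ratio $\gamma+\varepsilon$ for every monotone norm offline, and with ratio $\gamma$ for every submodular norm online.
\item No randomized algorithm with $2^{o(n)}$ queries achieves ratio $\gamma-\varepsilon$ with probability at least $2/3$, even offline and for matroid rank norms.
\end{enumerate}
\end{theorem}

In the second case the ratio jumps to a polynomial whose exponent does not depend on the language.

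\begin{theorem}\label{thm:infinite}
Let $\gamma=\infty$.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item A randomized algorithm with polynomially many queries that succeeds with probability at least $2/3$ has ratio $\Omega(\sqrt{n/\log n})$, even offline and for matroid rank norms.
\item With unlimited time, $O(n^2)$ queries give ratio $4\sqrt n$ offline for every monotone norm.
\item Every constant ratio is NP-hard for norms given explicitly as a maximum of linear functions.
\end{enumerate}
\end{theorem}

\paragraph*{Symmetric Norms} Symmetric norms are a much smaller class, and one might expect many more CSPs to be easy for them. This is not so. Write $x^\downarrow$ for $x$ sorted in decreasing order, and let
\[
\|x\|_{2,\infty}:=\max_{\ell\in[n]}\ \ell^{-1/2}\sum_{i\le\ell}x_i^\downarrow .
\]
This norm belongs to the family used in \cite{PRS23} to separate symmetric norms from submodular ones.

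\begin{theorem}\label{thm:sym}
Assume the Small Set Expansion Hypothesis and $\mathrm P\ne\mathrm{NP}$. If $\gamma=\infty$, no polynomial-time algorithm achieves a constant ratio for $\|\cdot\|_{2,\infty}$.
\end{theorem}

\begin{corollary}
Under the same assumptions, a language has a polynomial-time constant-factor approximation for the single norm $\|\cdot\|_{2,\infty}$ if and only if it has one for all monotone norms.
\end{corollary}

The key step behind these results is the construction of the cut gadget. We write down one canonical gadget, whose solutions are the $4$-ary polymorphisms of $\Gamma$. If it fails to separate its two terminals, we turn the failure into a chain of J\'onsson terms. A theorem from universal algebra then bounds the size of all minimal blockers.

\paragraph*{Other Problems} Facility location and $k$-median are not CSPs over a finite language. In Section~\ref{sec:beyond} we determine the best ratio in the query model for any finite set of cost vectors, which covers them. That result does not bound running time.

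\subsection{Further Related Work}

The closest classifications concern sums of costs. The Boolean case is due to Khanna, Sudan, Trevisan, and Williamson \cite{KSTW01}. On larger domains, near-unanimity polymorphisms are necessary for a constant ratio \cite{DKM18,DHL25}. DeHaan, Huang, and Lee \cite{DHL25} show that the dual discriminator is sufficient, and that under the Unique Games Conjecture a majority polymorphism is not. We know of no earlier classification for norms or for a global submodular cost.

Several of our tools are known. Once blockers are small, the algorithms are threshold rounding and the primal-dual method for submodular covering \cite{IN09,KY13}. The query lower bound hides a random set inside a matroid, as in \cite{GKTW09,IN09,SF11}. The link between blockers and polymorphisms is a variant of the description of absorption by essential relations, and the deep algebraic input is a theorem of Barto and Bul\'in \cite{BB17}. Section~\ref{sec:beyond} adapts the centerpoint method \cite{BO17} to approximation ratios.

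\paragraph*{Paper Outline.} Section~\ref{sec:structure} proves the dichotomy. Section~\ref{sec:alg} gives the algorithms, and Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:beyond} treats arbitrary problems and proves the $4\sqrt n$ upper bound.

\section{Blockers and Cuts}\label{sec:structure}

\subsection{Blockers and Polymorphisms}

\begin{observation}\label{obs:basic}
Fix a satisfiable instance.
\begin{enumerate}[noitemsep,topsep=2pt]
\item A set $P$ of labels contains $S(\sigma)$ for some solution $\sigma$ if and only if $P$ meets every minimal blocker.
\item Each label $e$ of a minimal blocker $B$ has a \emph{private solution} $\sigma$, meaning that $S(\sigma)\cap B=\{e\}$.
\item If $L$ is a blocker and there are $m$ solutions $\sigma_i$ for which the sets $S(\sigma_i)\cap L$ are pairwise disjoint, then $L$ contains a minimal blocker with at least $m$ labels.
\end{enumerate}
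\end{observation}
\begin{proof}
Both conditions in the first item say that the complement of $P$ is not a blocker. The second item holds because $B\setminus\{e\}$ is not a blocker. For the third, any blocker inside $L$ meets each of the $m$ disjoint sets.
\end{proof}

We use the standard \emph{indicator instance} of arity $k$. It has one variable for each $z\in D^k$. For every relation of $\Gamma$ and every matrix whose $k$ rows lie in that relation, it applies the relation to the variables named by the columns. Its solutions are exactly the $k$-ary polymorphisms, and they include the $k$ projections.

\begin{lemma}\label{lem:gamma}
The supremum of the sizes of minimal blockers, over all satisfiable instances, equals $\gamma$.
\end{lemma}
\begin{proof}
Let $f$ be a repeating polymorphism of arity $k$, and suppose a minimal blocker $B$ has at least $k$ labels. Take private solutions $\sigma_1,\dots,\sigma_k$ of $k$ distinct labels of $B$. The solution $f(\sigma_1,\dots,\sigma_k)$ uses some $(v,c)\in B$. As $f$ is repeating, two of the $\sigma_i$ use $(v,c)$, a contradiction. So minimal blockers have size at most $\gamma$.

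Now let $1\le m\le\gamma$ be an integer. In the indicator instance of arity $m$, let $L$ consist of the labels $(z,c)$ such that $c$ occurs at most once in $z$. There is no repeating polymorphism of arity $m$, so $L$ is a blocker. Each label of $L$ is used by at most one of the $m$ projections. By Observation~\ref{obs:basic}, some minimal blocker has at least $m$ labels.
\end{proof}

\subsection{The Cut Gadget}

\begin{definition}[Simulating Cuts]\label{def:cuts}
The language $\Gamma$ \emph{simulates cuts} if there is a constant $K$ with the following property. From any loopless multigraph $(U,E)$ with distinct terminals $s$ and $t$, one can build in polynomial time an instance with at most $K(|U|+|E|)$ labels. It comes with pairwise disjoint sets of labels $L_0$ and $(L_e)_{e\in E}$, where $|L_e|\le K$ for $e\in E$, such that:
\begin{enumerate}[noitemsep,topsep=2pt]
\item For every $s$-$t$ cut there is a solution that avoids $L_0$ and avoids $L_e$ for every edge $e$ that does not cross the cut.
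\item If a solution avoids $L_0$, then the edges $e$ for which it uses a label of $L_e$ include all edges crossing some $s$-$t$ cut.
\end{enumerate}
\end{definition}

\paragraph*{Proof outline for Theorem~\ref{thm:dich}} We represent the two sides of a cut by the binary projections $\pi_1(a,b)=a$ and $\pi_2(a,b)=b$. An edge is represented by a $4$-ary polymorphism, with one argument for each way to place its endpoints. The edge is free if its costly outputs come from the two arguments in which the endpoints are on the same side. The question is whether a chain of free edges can lead from $\pi_1$ to $\pi_2$.

Formally, write $z=(z_{00},z_{01},z_{10},z_{11})$ for $z\in D^4$. Call a $4$-ary polymorphism $h$ \emph{free} if
\[
h(z)\in C\quad\Longrightarrow\quad h(z)\in\{z_{00},z_{11}\}\qquad\text{for all }z\in D^4 .
\]
Let $\cG$ be the undirected graph whose vertices are all functions $D^2\to D$. For each free $h$, it has an edge joining $(a,b)\mapsto h(a,a,b,b)$ and $(a,b)\mapsto h(a,b,a,b)$.

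\begin{lemma}\label{lem:gadget}
If $\pi_1$ and $\pi_2$ lie in different components of $\cG$, then $\Gamma$ simulates cuts.
\end{lemma}
\begin{proof}
Create a variable $X_u(a,b)$ for each $u\in U$ and $a,b\in D$. For each $a$, the variables $X_u(a,a)$ are one variable shared by all $u$. Fix $X_s(a,b)=a$ and $X_t(a,b)=b$. For each edge $e=(u,v)$, with an arbitrary orientation, add a copy of the indicator instance of arity $4$ on variables $Y_e(z)$, where
\[
Y_e(a,a,b,b):=X_u(a,b)\qquad\text{and}\qquad Y_e(a,b,a,b):=X_v(a,b).
\]
These two patterns coincide only on constant tuples, where they name the same variable. The remaining variables $Y_e(z)$ are new and belong to $e$ alone. Let $L_0$ consist of the labels $(X_u(a,b),c)$ with $c\in C\setminus\{a,b\}$. Let $L_e$ consist of the labels $(Y_e(z),c)$ with $Y_e(z)$ new and $c\in C\setminus\{z_{00},z_{11}\}$. The size bounds hold with $K=2|D|^5$.

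Describe a cut by $x:U\to\{0,1\}$ with $x_s=0$ and $x_t=1$. Set $X_u=\pi_1$ if $x_u=0$ and $X_u=\pi_2$ otherwise, and set $Y_e(z)=z_{x_ux_v}$ for $e=(u,v)$. This respects the identifications, and it is a solution because projections are polymorphisms. It avoids $L_0$, and it avoids $L_e$ whenever $x_u=x_v$.

Conversely, take a solution that avoids $L_0$. It assigns to each vertex $u$ a function $X_u:D^2\to D$. Put $x_u=0$ if $X_u$ lies in the component of $\pi_1$, and $x_u=1$ otherwise. Then $x_s=0$ and $x_t=1$. If the solution also avoids $L_e$ for $e=(u,v)$, then $Y_e$ is a free polymorphism. It joins $X_u$ and $X_v$ in $\cG$, so $x_u=x_v$. Hence the solution uses a label of $L_e$ for every edge $e$ crossing $x$.
\end{proof}

For the other case we use the following result. Barto and Bul\'in \cite{BB17} proved that J\'onsson absorption and absorption coincide in finite, finitely related algebras. The alternating form of the identities stated here is equivalent to the directed form by \cite{KKMM18}.

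\begin{theorem}[\cite{BB17,KKMM18}]\label{thm:BB}
Let $\Delta$ be a finite set of relations on a finite set $D$. Suppose it contains all singletons and a nonempty unary relation $A$. Suppose also that $\Delta$ has ternary polymorphisms $d_0,\dots,d_N$ such that $d_i(A,D,A)\subseteq A$ for all $i$, $d_0(x,y,z)=x$, $d_N(x,y,z)=z$, and
\[
d_i(a,a,b)=d_{i+1}(a,a,b)\ \text{ for even } i,\qquad d_i(a,b,b)=d_{i+1}(a,b,b)\ \text{ for odd } i .
\]
Then $\Delta$ has a polymorphism whose output lies in $A$ whenever at most one of its arguments lies outside $A$.
\end{theorem}

\begin{lemma}\label{lem:absorb}
If $\pi_1$ and $\pi_2$ lie in the same component of $\cG$, then $\gamma<\infty$.
\end{lemma}
\begin{proof}
Let $\pi_1=p_0,p_1,\dots,p_k=\pi_2$ be a path in $\cG$. Swapping the two middle arguments of a free polymorphism keeps it free and reverses its edge. So there are free polymorphisms $h_1,\dots,h_k$ with
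\[
h_i(a,a,b,b)=p_{i-1}(a,b)\qquad\text{and}\qquad h_i(a,b,a,b)=p_i(a,b).
\]
Define $d_0(x,y,z)=x$, $d_{2k+1}(x,y,z)=z$, and for $1\le i\le k$,
\[
d_{2i-1}(x,y,z):=h_i(x,y,z,z),\qquad d_{2i}(x,y,z):=h_i(x,z,y,z).
\]
Then $d_{2i-1}(a,b,b)=h_i(a,b,b,b)=d_{2i}(a,b,b)$ for $1\le i\le k$. Also $d_{2i}(a,a,b)=p_i(a,b)=d_{2i+1}(a,a,b)$ for $0\le i\le k$. These are the identities of Theorem~\ref{thm:BB}.

Let $\Delta$ consist of the relations of $\Gamma$ and the sets $D\setminus\{c\}$ for $c\in C$. Since each $h_i$ is free, $d_j(x,y,z)=c\in C$ implies $c\in\{x,z\}$. So each $d_j$ is a polymorphism of $\Delta$, and $d_j(A,D,A)\subseteq A$ for $A=D\setminus\{c\}$. Theorem~\ref{thm:BB} gives, for each $c\in C$, a polymorphism $f_c$ of $\Delta$ that outputs $c$ only if $c$ occurs at least twice among its arguments. Let $k_c$ be its arity.

Suppose a minimal blocker $B$ has at least $k_c$ labels with value $c$, and apply $f_c$ to private solutions of $k_c$ of them. The resulting solution uses no $(v,c)\in B$, since at most one input uses that label. It uses no $(v,c')\in B$ with $c'\ne c$, since no input uses that label and $f_c$ preserves $D\setminus\{c'\}$. This contradicts $B$ being a blocker. So $|B|\le\sum_{c\in C}(k_c-1)$, and Lemma~\ref{lem:gamma} finishes the proof.
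\end{proof}

\begin{lemma}\label{lem:path}
If $\Gamma$ simulates cuts, then for every $m\ge1$ there is a satisfiable instance with at most $3Km$ labels that has a minimal blocker of size at least $m$.
\end{lemma}
\begin{proof}
Simulate an $s$-$t$ path with $m$ edges. The set $L=L_0\cup\bigcup_eL_e$ is a blocker. For each edge $e$, the cut crossed only by $e$ gives a solution that meets $L$ only inside $L_e$. Now apply Observation~\ref{obs:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $\pi_1$ and $\pi_2$ are connected in $\cG$, the first case holds by Lemmas~\ref{lem:absorb} and~\ref{lem:gamma}. Otherwise the second case holds by Lemmas~\ref{lem:gadget}, \ref{lem:path}, and~\ref{lem:gamma}. The graph $\cG$ is finite and can be built from $\Gamma$. When $\gamma<\infty$, we find it by trying arities in increasing order.
\end{proof}

\section{Algorithms for Finite $\gamma$}\label{sec:alg}

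We now prove Theorem~\ref{thm:finite}(a). By tractability, we can test in polynomial time whether a set of labels is a blocker. We can also shrink a blocker to a minimal one by deleting labels one at a time.

\subsection{Monotone Norms Offline}

First test whether some solution avoids all labels of positive weight. If not, $\OPT$ is at least the smallest positive cost of a single label. List all blockers with at most $\gamma$ labels, and consider the convex program
\[
\min\ \|(w_ey_e)_e\|\quad\text{subject to}\quad y\in[0,1]^n,\qquad \sum_{e\in B}y_e\ge1\ \text{ for every listed }B .
\]
The indicator vector of an optimal solution is feasible. The ellipsoid method \cite{GLS88} therefore finds a feasible $y$ of value at most $(1+\varepsilon/\gamma)\OPT$ in polynomial time.

Let $P=\{e:y_e\ge1/\gamma\}$. Every minimal blocker is listed, by Lemma~\ref{lem:gamma}, and so it meets $P$. By Observation~\ref{obs:basic} and tractability, we can find a solution $\sigma$ with $S(\sigma)\subseteq P$. Since $\ones_P\le\gamma y$, its cost is at most $(\gamma+\varepsilon)\OPT$.

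\subsection{Submodular Norms Online}

The set function $f(S):=\|w_S\|$ is monotone and submodular, with $f(\emptyset)=0$. We maintain payments $p\ge0$ on the labels seen so far, such that $p(S):=\sum_{e\in S}p_e\le f(S)$ for all $S$. New labels start with payment $0$, which preserves this condition because $f$ is monotone. A set is \emph{tight} if $p(S)=f(S)$. By submodularity, unions of tight sets are tight. The bought set $P$ is always the largest tight set.

After each arrival, repeat the following while the complement of $P$ is a blocker. Choose a minimal blocker $B$ disjoint from $P$. Raise the payments of all labels in $B$ by the largest common amount $\lambda_B$ that keeps $p$ feasible, and update $P$.

The old set $P$ stays tight, because its payments do not change. Some set that meets $B$ becomes tight. So $P$ grows strictly, and there are at most $n$ steps in total. Each step takes polynomial time. Indeed, $\lambda_B$ is the minimum of $(f(S)-p(S))/|S\cap B|$ over sets $S$ that meet $B$, and we compute it by one submodular minimization for each of the fewer than $2^\gamma$ choices of $S\cap B$. The largest tight set is the maximal minimizer of $f-p$.

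Let $S^*$ be the label set of an optimal solution of the final instance. That solution restricts to a solution of every earlier instance, so $S^*$ meets every blocker $B$ that was chosen. Since $|B|\le\gamma$,
\[
f(P)~=~p(P)~\le~\sum_B\lambda_B|B|~\le~\gamma\sum_B\lambda_B~\le~\gamma\, p(S^*)~\le~\gamma f(S^*).
\]
This completes the proof of Theorem~\ref{thm:finite}(a).

\section{Lower Bounds}\label{sec:lower}

\subsection{Matroid Rank Norms}

One lemma gives the query lower bounds on both sides of the dichotomy.

\begin{lemma}\label{lem:hide}
Suppose a satisfiable instance with $n_0$ labels has a minimal blocker $B$ with $|B|\ge m$. Let $M\ge1$ be an integer, let $0<\delta\le1$, and put $b=\lceil(1+\delta)M/m\rceil$. Consider $M$ disjoint copies of the instance, with $n=n_0M$ labels. For every randomized algorithm with $q$ queries, there are weights and a matroid rank norm on which its ratio is at least $M/b$ with probability at least $1-(qn+1)e^{-\delta^2M/(3m)}$.
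\end{lemma}
\begin{proof}
Let $Z$ be the union of the copies of $B$, and let $w=\ones_Z$. Form a random set $R\subseteq Z$ by choosing one label uniformly and independently from each copy of $B$. For $S\subseteq Z$ define
\[
g(S)=\min\{M,|S|\},\qquad g_R(S)=\min\big\{M,\ |S\setminus R|+\min\{b,|S\cap R|\}\big\}.
\]
Both are rank functions of loopless matroids: the second is a truncation of the direct sum of a free matroid and a uniform matroid. Add the labels outside $Z$ as coloops, and take the two matroid rank norms. The cost of a set $S$ of labels is then $g(S\cap Z)$ or $g_R(S\cap Z)$.

Every solution uses at least $M$ labels of $Z$, so it costs $M$ under $g$. Combining the private solutions of the labels in $R$ gives a solution of cost at most $b$ under $g_R$.

Fix $S\subseteq Z$ and a subset $Q\subseteq S$ of size $\min\{M,|S|\}$. If $|Q\cap R|\le b$, then $g(S)\ge g_R(S)\ge g_R(Q)=|Q|=g(S)$. The variable $|Q\cap R|$ is a sum of independent indicators, one for each copy, and its mean is at most $M/m$. The Chernoff bound gives
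\[
\Pr[g_R(S)\ne g(S)]\le e^{-\delta^2M/(3m)}.
\]

The oracle answers a query $x$ with the greedy basis for $x$, breaking ties by index. This answer depends only on the ranks of the $n$ prefixes of the sorted order. Fix the algorithm's random bits and run it on $g$. Its queries and its output involve at most $qn+1$ sets, and these do not depend on $R$. If $g_R$ agrees with $g$ on all of them, the algorithm behaves identically on $g_R$ and outputs a solution of cost $M$. A union bound, followed by averaging over $R$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b)]
By Lemma~\ref{lem:gamma}, some fixed instance has a minimal blocker of size $m=\gamma$. Choose $\delta\le1$ with $\gamma/(1+\delta)>\gamma-\varepsilon$, and let $M\to\infty$. Then $n=\Theta(M)$ and $M/b\to\gamma/(1+\delta)$. For $q=2^{o(n)}$, the probability in Lemma~\ref{lem:hide} tends to $1$.
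\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(a)]
Use the instance of Lemma~\ref{lem:path}, with $\delta=1$ and $M=m\lambda$. Then $n\le3Km^2\lambda$ and $M/b=m/2$. Suppose $q\le n^{\kappa}$ for a constant $\kappa$. Taking $\lambda$ to be a large enough constant multiple of $\log m$ makes $(qn+1)e^{-\lambda/3}$ tend to $0$ as $m\to\infty$. The ratio is $m/2=\Omega(\sqrt{n/\log n})$.
\end{proof}

Theorem~\ref{thm:infinite}(c) also uses only large blockers. Its proof is a standard reduction from Label Cover and appears in Appendix~\ref{app:explicit}.

\subsection{Symmetric Norms}

Disjoint copies are no longer enough for a symmetric norm, because the algorithm could choose different labels in different copies. We need to tie the copies together, and this is where we use the full cut gadget. We start from the following consequence of \cite{RST12}, derived in Appendix~\ref{app:sse}.

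\begin{lemma}\label{lem:sse}
Assume the Small Set Expansion Hypothesis. For every integer $m\ge2$ there is an $\eta>0$ such that the following cases are NP-hard to distinguish, given a graph $H$ with vertex weights $\mu$ summing to $1$ and edge weights $\omega$ summing to at most $1$.
\begin{description}[noitemsep,topsep=2pt]
\item[Yes:] The vertices split into sets $S_1,\dots,S_m$ of weight $1/m$ each, and the edges between different sets have total weight at most $\eta$.
\item[No:] For every vertex set of weight in $[1/3,2/3]$, the edges leaving it have weight at least $m\eta$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Fix $m$. We first build a cut problem with $2m-1$ classes of edges, and then encode the classes as scales of the norm.

Take copies of $H$ as layers $1,\dots,m-1$. Layer $0$ is the single vertex $s$ and layer $m$ is the single vertex $t$; we regard each of these as the copy of every vertex of $H$. For $1\le\ell\le m$ and each vertex $u$ of $H$, join the copies of $u$ in layers $\ell-1$ and $\ell$ by an edge of class $\ell$ and weight $m\mu(u)$. The copy of an edge $e$ of $H$ inside layer $\ell$ gets class $m+\ell$ and weight $\omega(e)/\eta$.

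In the Yes case, put the copy of $u$ in layer $\ell$ on the side of $t$ exactly when $u\in S_1\cup\dots\cup S_\ell$. This cut has weight at most $1$ in every class.

In the No case, take any $s$-$t$ cut, and let $\mu_\ell$ be the weight of the vertices of layer $\ell$ on the side of $t$. Thus $\mu_0=0$ and $\mu_m=1$. If some $\mu_\ell$ lies in $[1/3,2/3]$, the cut has weight at least $m$ in class $m+\ell$. Otherwise $\mu_{\ell-1}<1/3$ and $\mu_\ell>2/3$ for some $\ell$, and the cut has weight at least $m/3$ in class $\ell$.

Let $N$ be the number of edges of the layered graph, and put $b_j=4^jN^2$. Replace each edge of class $j$ and weight $\theta$ by $\lceil b_j\theta\rceil$ parallel edges. The size is polynomial, as $m$ and $\eta$ are constants. In the Yes case, some cut has at most $b_j+N\le2b_j$ edges in every class $j$. In the No case, every cut has at least $mb_j/3$ edges in some class $j$.

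By Theorem~\ref{thm:dich}, $\Gamma$ simulates this multigraph. Give weight $b_j^{-1/2}$ to the labels of $L_e$ when $e$ has class $j$, weight $m$ to the labels of $L_0$, and weight $0$ to all other labels.

In the Yes case, some solution avoids $L_0$ and uses at most $2Kb_j$ labels of weight $b_j^{-1/2}$, for every $j$. Its cost vector $x$ has at most $2K\sum_{i\le j}b_i\le3Kb_j$ entries that are at least $b_j^{-1/2}$. Hence $x^\downarrow_i\le\sqrt{3K/i}$ for every $i$. Since $\sum_{i\le\ell}i^{-1/2}\le2\sqrt\ell$, we get $\|x\|_{2,\infty}\le2\sqrt{3K}$.

In the No case, a solution that uses a label of $L_0$ costs at least $m$. Any other solution uses at least $\ell=\lceil mb_j/3\rceil$ labels of weight $b_j^{-1/2}$ for some $j$. It therefore costs at least $\sqrt{\ell/b_j}\ge\sqrt{m/3}$.

The gap is $\sqrt{m/K}/6$. Since $K$ depends only on $\Gamma$, this exceeds any given constant when $m$ is large.
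\end{proof}

\section{Beyond Constraint Satisfaction}\label{sec:beyond}

Now let $Y\subseteq\R^n_+$ be any finite nonempty set of cost vectors, known to the algorithm. The task is to minimize an unknown monotone norm over $Y$, and we count only queries. For a distribution $\nu$ on $Y$ and $q\ge2$, define
\[
W(\nu,q):=\Big\{a\in\R^n_+:\Pr_{R\sim\nu}[\ip aR>1]\le1/q\Big\},\qquad
\alpha(Y,q):=\sup_\nu\ \min_{y\in Y}\ \sup_{a\in W(\nu,q)}\ip ay .
\]
In words, $\alpha(Y,q)$ measures how far some distribution's region of large halfspace depth can be from every point of $Y$.

\begin{theorem}\label{thm:general}
A deterministic algorithm achieves ratio $\alpha(Y,q)$ with at most $q\ln|Y|+1$ queries. For every $\alpha'<\alpha(Y,q)$ and every randomized algorithm with at most $q/2-1$ queries, there is a monotone norm on which the ratio exceeds $\alpha'$ with probability at least $1/2$.
\end{theorem}

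The two query bounds differ by a factor $O(\log|Y|)$, which is polynomial for the usual combinatorial problems.

\begin{proof}
Write $\alpha=\alpha(Y,q)$. We may assume $0\notin Y$, so $\OPT>0$.

For the upper bound, suppose $\alpha<\infty$ and keep a set $T$ of candidates, initially $Y$. While $T\ne\emptyset$, let $\nu$ be uniform on $T$. Choose $y\in Y$ with $\ip ay\le\alpha$ for all $a\in W(\nu,q)$. Query $y$, obtaining a subgradient $a$, and delete the $\lceil|T|/q\rceil$ members $R$ of $T$ with the largest $\ip aR$. This stops within $q\ln|Y|+1$ rounds. Return the best queried point.

Suppose every queried point has $\|y\|>\alpha\OPT$. Then in each round $a/\OPT\notin W(\nu,q)$, so more than $|T|/q$ candidates have $\ip aR>\OPT$. An optimal $y^*$ has $\ip a{y^*}\le\OPT$ and is therefore never deleted. This contradicts $T$ becoming empty.

For the lower bound, choose $\nu$ so that every $y\in Y$ has some $a_y\in W(\nu,q)$ with $\ip{a_y}y>\alpha'$. Let $A$ consist of these vectors and small positive multiples of the standard basis vectors, chosen so that the latter have inner product at most $1$ with all of $Y$. Then $A\subseteq W(\nu,q)$. Define the monotone norms
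\[
\|x\|:=\max_{a\in A}\ip ax,\qquad \|x\|_R:=\max\{\ip ax: a\in A,\ \ip aR\le1\}\quad(R\in Y).
\]
Each oracle returns the first maximizer in a fixed order on $A$. Note that $\|R\|_R\le1$.

Fix the algorithm's random bits, run it on $\|\cdot\|$, and treat its output as one more query. This gives at most $q/2$ answers $a\in A$. For $R\sim\nu$, all of them satisfy $\ip aR\le1$ with probability at least $1/2$. In that event the run on $\|\cdot\|_R$ is identical, and its output costs more than $\alpha'$. Averaging over $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(b)]
Discard the coordinates of weight zero and absorb the other weights into the norm. Then $Y\subseteq\{0,1\}^n$, and it suffices to show $\alpha(Y,4n)\le4\sqrt n$.

Fix $\nu$, and let $p_i$ be its marginals. A set drawn from $\nu$ contains an index with $p_i\le1/(4n)$ with probability at most $1/4$. By Markov's inequality, it contains more than $2\sqrt n$ indices with $p_i<1/\sqrt n$ with probability at most $1/2$. Choose $S$ in the support for which neither event occurs.

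Let $a\in W(\nu,4n)$. Each $i\in S$ has $p_i>1/(4n)$, so $a_i\le1$. The indices of $S$ with $p_i<1/\sqrt n$ thus contribute at most $2\sqrt n$ to $a(S)$. Let $S'$ be the rest of $S$. Then
\[
\frac{a(S')}{\sqrt n}~\le~\E[a(R\cap S')]~\le~1+\frac{a(S')}{4n},
\]
so $a(S')\le\frac43\sqrt n$ and $a(S)\le4\sqrt n$.
\end{proof}

\section{Conclusion}

For constraint satisfaction problems, approximability under general norms is decided by whether the constraints can simulate a cut. When they cannot, the optimal ratio is an integer read off from the polymorphisms, and submodularity makes it achievable online. Our results leave three directions open.

(i) \emph{Other Problems in Polynomial Time.} Outside finite languages we characterize only query complexity. In particular, we do not settle whether perfect matching has a constant-factor approximation for all symmetric norms \cite{CLRZ25}.

(ii) \emph{Rates for Symmetric Norms.} Theorem~\ref{thm:sym} is conditional and rules out only constant factors. If sums can be approximated within a constant, symmetric norms can be approximated within $O(\log n)$ \cite{CLRZ25}. What is the right rate for such languages when $\gamma=\infty$?

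(iii) \emph{Mixed Objectives.} Facility location charges some decisions through a sum and others through a norm. Is there a dichotomy for CSPs with objectives of this form?

\appendix

\section{Omitted Proofs from Section~\ref{sec:lower}}

\subsection{Explicit Norms}\label{app:explicit}

The argument is similar to known hardness proofs for min-max selection \cite{KKZ15}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(c)]
A projection game is a bipartite graph with a map $\phi_e:\Sigma\to\Sigma$ on each edge. An assignment $\tau$ satisfies the edge $e=(u,v)$ if $\phi_e(\tau(u))=\tau(v)$. Fix $\ell\ge2$. By the PCP theorem and parallel repetition \cite{Raz98}, there is a finite $\Sigma$ for which it is NP-hard to distinguish satisfiable games from games in which every assignment satisfies at most a $1/\ell$ fraction of the edges.

By Lemma~\ref{lem:gamma}, some fixed satisfiable instance has a minimal blocker $B$ with $|B|\ge|\Sigma|$. Identify $\Sigma$ with a subset of $B$. Take one copy of this instance for each left vertex $u$, and write $[u,a]$ for the copy of $a\in B$. These labels get weight $1$ and all others get weight $0$. The norm of $x$ is the maximum of the following polynomially many linear functions:
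\begin{enumerate}[noitemsep,topsep=2pt]
\item every coordinate of $x$;
\item $\ell\,x_{[u,a]}$, for every $u$ and every $a\in B\setminus\Sigma$;
\item $\sum_{i=1}^\ell x_{[u_i,a_i]}$, whenever $e_i=(u_i,v)$ are edges at a common right vertex $v$, each $a_i\in\Sigma$, and the values $\phi_{e_i}(a_i)$ are pairwise distinct.
\end{enumerate}

If $\tau$ satisfies the game, use the private solution of $\tau(u)$ in copy $u$. A term $x_{[u_i,a_i]}$ is then nonzero only if $\phi_{e_i}(a_i)=\tau(v)$. So each sum has at most one nonzero term, and the cost is at most $1$.

Conversely, a solution of cost less than $\ell$ uses in each copy $u$ some label $[u,\tau(u)]$ with $\tau(u)\in\Sigma$. At each right vertex $v$, the values $\phi_e(\tau(u))$ over its edges $e=(u,v)$ take at most $\ell-1$ distinct values. Assigning the most frequent one to $v$ satisfies at least a $1/(\ell-1)$ fraction of all edges. So in the second case of the game, every solution costs at least $\ell$.
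\end{proof}

\subsection{Proof of Lemma~\ref{lem:sse}}\label{app:sse}

View a weighted graph as a symmetric distribution on pairs $(u,v)$ of vertices, with marginal $\mu$, and let $\Phi(S)=\Pr[v\notin S\mid u\in S]$. For $p\in(0,1)$, let $\Lambda_\varepsilon(p)=\Pr[G\le\theta<G']$, where $G$ and $G'$ are standard Gaussians with correlation $1-\varepsilon/2$ and $\Pr[G\le\theta]=p$.

The main theorem of Raghavendra, Steurer, and Tulsiani \cite{RST12} states the following under the Small Set Expansion Hypothesis. For every integer $m$ and all $\varepsilon,\zeta>0$, it is NP-hard to distinguish two cases. In the first, there are disjoint sets $S_1,\dots,S_m$ with $\mu(S_i)=1/m$ and $\Phi(S_i)\le\varepsilon+o(\varepsilon)$. In the second, $\mu(S)\Phi(S)\ge\Lambda_\varepsilon(\mu(S))-\zeta$ for every set $S$.

There is an absolute constant $c>0$ such that $\Lambda_\varepsilon(p)\ge c\sqrt\varepsilon$ for all $p\in[1/3,2/3]$ and all small $\varepsilon$. Take $\zeta=c\sqrt\varepsilon/2$ and $\eta=2\varepsilon$. Give each edge the probability that the random pair traverses it in either direction, and delete loops and vertices of weight zero.

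In the first case, the edges between different sets have weight $\sum_i\mu(S_i)\Phi(S_i)\le\eta$ for small $\varepsilon$. In the second case, the edges leaving a set $S$ with $\mu(S)\in[1/3,2/3]$ have weight $2\mu(S)\Phi(S)\ge c\sqrt\varepsilon$. This is at least $m\eta$ once $\varepsilon$ is small enough. \qed

\end{document}
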